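# A short proof of the nonexistence of regular radial balanced metrics on the Kepler ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bommier-Hato, Engliš and Youssfi determined the boundary jets of the weights of those radial metrics on the two-dimensional Kepler ball that are balanced up to a smooth error. They deduced that no radial balanced metric is real-analytic at the boundary, and they excluded logarithmic boundary terms. We give short, self-contained proofs of all three results. After a change of variables, the classification follows from Abel's limit argument and a first-order Taylor expansion.

## 1. The results

Let
$$M=\{z\in\mathbb C^3:\ z_1^2+z_2^2+z_3^2=0,\ 0<|z|<1\}.$$
As in [1], let $u(z)=f(t)$, $t=|z|^2$, be a smooth positive function on $M$ such that $\Phi=\log(1/u)$ is strictly plurisubharmonic. Put $\omega=\frac i2\partial\bar\partial\Phi$. Let $K$ be the diagonal of the reproducing kernel of the holomorphic functions in $L^2(M,u^3\omega^2)$.

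The function $u$ is *balanced* if $K=c/u^3$ for a constant $c\ne0$. We also consider the weaker condition
$$K-c/u^3\ \text{ is smooth up to }|z|=1\text{ for some }c\neq0.\tag{H}$$
Nothing is assumed about $f$ as $t\to0$. Put
$$\phi=tf'\,(ff'+tff''-tf'^2),$$
and, for $v\in\mathbb R$ and $L=\log(1/t)$,
$$\phi_v=e^{L/4}\Big(\cosh\frac{L\sqrt v}4-\frac1{\sqrt v}\sinh\frac{L\sqrt v}4\Big),$$
with the limiting value at $v=0$. The main results of Bommier-Hato, Engliš and Youssfi [1], with their numbering, are the following.

**Theorem 1.** *Let $f\in C^\infty(0,1]$ with $f(1)=0$ and $f'(1)=-1$. If (H) holds, then for some $v\in\mathbb R$ the function $\phi-\phi_v$ vanishes to infinite order at $t=1$.*

**Corollary 2.** *If $f$ is real-analytic at $1$, with $f(1)=0$ and $f'(1)=-1$, then $u$ is not balanced.*

**Theorem 3.** *Let $\delta=1-|z|$. Suppose that*
$$u\approx\delta\sum_{k\ge0}\sum_{j=0}^{M_k}a_{kj}(z)\,\delta^k(\log\delta)^j,$$
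*where the $a_{kj}$ are smooth up to $|z|=1$, $M_0=0$, and $a_{00}=1$ on $|z|=1$. If (H) holds, then $f\in C^\infty(0,1]$.*

Here $\approx$ means that, for every $N$, subtracting from $u$ the terms with $k<N$ leaves a function that is $C^N$ up to $|z|=1$ and whose derivatives of order at most $N$ vanish there.

### Earlier proofs and what is new

The problem comes from Engliš's conjecture on the existence and uniqueness of balanced metrics [2], and the analogous problem on the disc is treated in [3]. The only earlier proofs of the three statements that I know are those in [1]. The new contribution here is a simpler proof of each.

- **Theorem 1.** The proof in [1] expands the kernel by Lerch's formula, recovers $f$ from it to third order, and substitutes the result into $\phi$. It then checks separately that $\phi_v$ has the required moment expansion. Our proof uses no special functions and only one nontrivial Taylor coefficient. It produces $\phi_v$ as the solution of an equation $w''=vw$.
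- **Corollary 2.** The proof in [1] computes the moments, the kernel and $f$ in closed form, and distinguishes four cases for $v$. We use only that a balanced weight is meromorphic at $t=0$.
- **Theorem 3.** The proof in [1] imports from [3] a formula for the derivatives of Lerch's function, and makes separate expansions in five cases. We use one formal identity and one linearization.

The determinant computation and the invariant integration in [1, §2] are replaced by the classical double covering of the quadric cone.

The ideas of studying the asymptotics of the moments, and of examining the first logarithmic term, come from [1, 3]. No result of those papers is used. Section 5 is modelled on Frobenius' method for differential equations, and is not needed for Theorem 1 or Corollary 2.

## 2. The kernel

The map
$$\zeta\mapsto 2^{-1/2}\big(\zeta_1^2-\zeta_2^2,\ i(\zeta_1^2+\zeta_2^2),\ 2\zeta_1\zeta_2\big)$$
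identifies $M$ with the punctured unit ball of $\mathbb C^2$ modulo $\pm1$, and $t=|\zeta|^4$. By Hartogs' theorem, the holomorphic functions on $M$ are the even holomorphic functions on the ball.

Write $D=t\,d/dt$. The complex Hessian of the radial function $\Phi$ on the ball has eigenvalues $2D\Phi/|\zeta|^2$ and $4D^2\Phi/|\zeta|^2$. So $u^3\omega^2$ is a constant times Lebesgue measure times
$$\frac{f^3}{t}\,D\Phi\;D^2\Phi=\phi.\tag{1}$$
In particular, $\phi>0$.

Lebesgue measure is a constant times $dt\,d\sigma$, where $\sigma$ is normalized measure on the unit sphere. In $L^2(\sigma)$ the monomials $\zeta^\alpha$ are orthogonal, with squared norms $\alpha!/(|\alpha|+1)!$. Hence the even monomials of finite norm form an orthogonal basis of our Bergman space. Summing over $|\alpha|=2k$ by the binomial theorem shows that $K$ is a positive constant times
$$F(t)=\sum_{k\ge0}\frac{2k+1}{\mu_k}\,t^k,\qquad \mu_k=\int_0^1t^k\phi(t)\,dt,\tag{2}$$
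where $1/\infty=0$. The series converges for $|t|<1$.

Now substitute
$$t=e^{-4y},\qquad f=4e^{-y}g(y),\qquad \phi=e^{y}w(y).$$
The conditions $f(1)=0$, $f'(1)=-1$ become $g(0)=0$, $g'(0)=1$. Since $D=-\frac14\,d/dy$ and $\Phi=y-\log(4g)$, formula (1) becomes
$$w=(g'-g)(g'^2-gg'').\tag{3}$$

Let $\Lambda=\{3,7,11,\dots\}$. For a sequence $r$ on $\Lambda$, put $S[r](y)=4\sum_{\lambda\in\Lambda}r(\lambda)e^{-\lambda y}$. Define
$$\hat w(\lambda)=\int_0^\infty e^{-\lambda y}w(y)\,dy,\qquad b(\lambda)=\frac{\lambda-1}{\hat w(\lambda)}.$$
Then $\mu_k=4\hat w(4k+3)$, so $F=\frac1{32}e^{3y}S[b]$. Write $\equiv$ for equality modulo functions smooth up to $y=0$. Condition (H) says exactly that
$$S[b]\equiv Cg^{-3}\quad\text{for some }C\ne0.\tag{4}$$
If (4) holds and $g\to0$ as $y\to0$, then $b$ is not identically zero on $\Lambda$. Thus $\hat w(\lambda)$ is finite for all large $\lambda$.

## 3. Proof of Theorem 1

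We have $S[1]=4e^{-3y}/(1-e^{-4y})\equiv1/y$ and $S[\lambda r]=-S[r]'$. Hence $S[\lambda]\equiv y^{-2}$ and $S[\lambda^2]\equiv2y^{-3}$. Moreover,
$$r(\lambda)\to\gamma\ \ (\lambda\to\infty)\quad\Longrightarrow\quad yS[r](y)\to\gamma\ \ (y\to0).\tag{5}$$
This is Abel's argument: the weights $4ye^{-\lambda y}$ are positive, each tends to $0$, and their sum tends to $1$.

Write $g=y+ay^2+O(y^3)$. By (3), $w=1+(4a-1)y+O(y^2)$. Since $w$ is smooth up to $0$ and its Laplace integral converges absolutely for large $\lambda$, Watson's lemma [4, Ch. 3] gives
$$\hat w(\lambda)\sim\sum_{j\ge0}w^{(j)}(0)\,\lambda^{-j-1}\qquad(\lambda\to\infty).\tag{6}$$
Therefore
$$b(\lambda)=\lambda^2-4a\lambda-v+r(\lambda),$$
where $v$ is a real number and $r$ has an asymptotic series $\sum_{j\ge1}\gamma_j\lambda^{-j}$. Condition (4) now reads
$$\frac2{y^3}-\frac{4a}{y^2}-\frac vy+S[r]\ \equiv\ C\Big(\frac1{y^3}-\frac{3a}{y^2}+\frac\beta y\Big)$$
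for some constant $\beta$. By (5), $S[r]=o(1/y)$, so the displayed polar parts agree. Thus $C=2$ and $4a=6a$, which gives $a=0$, and $S[r]$ is smooth up to $0$.

If $\gamma_j$ were the first nonzero coefficient of $r$, then (5) would give
$$(-1)^jS[r]^{(j)}=S[\lambda^jr]\sim\gamma_j/y,$$
contradicting smoothness. So every $\gamma_j$ vanishes, and
$$\hat w(\lambda)=\frac{\lambda-1}{\lambda^2-v}+O(\lambda^{-N})\quad\text{for every }N.$$
This fraction is the Laplace transform of the solution of
$$w_v''=vw_v,\qquad w_v(0)=1,\quad w_v'(0)=-1.\tag{7}$$
By (6), $w$ and $w_v$ have the same Taylor series at $0$. Since $\phi=e^yw$ and $\phi_v=e^yw_v$, the theorem follows. ∎

## 4. Proof of Corollary 2

Suppose that $u$ is balanced, so that $f^3=c_1/F$ for a constant $c_1$. By (1),
$$\phi=\frac{c_1}{9\,tF}\,(D\log F)(D^2\log F).\tag{8}$$
Thus $\phi$ is real-analytic on $(0,1)$ and extends meromorphically to $|t|<1$.

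By Theorem 1 and analyticity at $1$, we have $\phi=\phi_v$ near $1$, and hence on all of $(0,1)$. In the variable $t$, the equation in (7) reads $(4D+1)^2\phi=v\phi$. So every power $t^j$ occurring in the Laurent series of $\phi$ at $0$ satisfies $(4j+1)^2=v$. At most one integer $j$ does so. Hence $w$ is a multiple of $e^{-(4j+1)y}$, and the initial conditions in (7) give $w=e^{-y}$, that is, $\phi=1$.

Then $F(0)=1$ by (2). Consequently $D\log F$ and $D^2\log F$ are both $O(t)$ as $t\to0$, and (8) gives $\phi=O(t)$. This contradicts $\phi=1$. ∎

## 5. Proof of Theorem 3

Multiplying $u$ by a positive constant preserves (H), so we may normalize $g(y)/y\to1$. Since $\delta=1-e^{-2y}$, both $\delta/y$ and $\log\delta-\log y$ are smooth up to $0$. Restrict the expansion of $u$ to a ray and take Taylor series of the smooth factors. This gives
$$g\sim yG,\qquad G=1+\sum_{j\ge1}y^jp_j(\ell),\qquad \ell=\log y,$$
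with polynomials $p_j$. By the meaning of $\approx$, this expansion may be differentiated termwise any number of times, and therefore so may $g^{-3}\sim y^{-3}G^{-3}$. It suffices to prove that every $p_j$ is constant, because then every derivative of $g$ has a finite limit at $0$.

We call $y^jp(\ell)$ a term of *order* $j$. The operator $\theta=y\,d/dy$ acts on it by $p\mapsto(j+\partial_\ell)p$. For $\psi$ holomorphic near $j$, define
$$\psi(\theta)\big[y^jp(\ell)\big]=y^j\,\psi(j+\partial_\ell)p=p(\partial_s)\big[\psi(s)y^s\big]_{s=j}.\tag{9}$$
Here $\psi(j+\partial_\ell)p$ is the finite sum $\sum_i\psi^{(i)}(j)\,p^{(i)}/i!$, and the second equality is Leibniz's rule. Products of functions correspond to compositions of operators. If $\psi(j)\ne0$, then $\psi(j+\partial_\ell)$ is injective and preserves degrees. The last expression in (9) shows that a formula for $y^s$ extends to logarithmic terms by differentiation in $s$.

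By (3), $w$ has the expansion
$$W=\big((1+\theta)G-yG\big)\Big(\big((1+\theta)G\big)^2-G\cdot\theta(1+\theta)G\Big).\tag{10}$$

**Lemma.** *Condition (4) implies the identity of formal series*
$$\big[\Gamma(1+\theta)W\big]\cdot\Big[\frac2{\Gamma(3-\theta)}\,G^{-3}\Big]=1-y.\tag{11}$$

Since $1/\Gamma$ is entire, the second factor is defined at every order.

*Proof.* We have $\lambda\int_0^\infty y^se^{-\lambda y}dy=\Gamma(1+s)\lambda^{-s}$. A remainder $O(y^N)$ in $w$ near $0$ contributes $O(\lambda^{-N})$ to $\lambda\hat w$, and the range $y\ge1$ contributes an exponentially small amount. Thus $\lambda\hat w(\lambda)$ has the expansion $\Gamma(1+\theta)W$ evaluated at $1/\lambda$. Hence
$$b(\lambda)\sim\lambda^2B(1/\lambda),\qquad\text{where } B=\frac{1-y}{\Gamma(1+\theta)W}.$$
We must show that $B$ is the second factor in (11).

First let $H(\lambda)=\lambda^nq(\log\lambda)e^{-\lambda y}$, where $n\ge1$ is an integer and $q$ is a polynomial. Then
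$$4\sum_{\lambda\in\Lambda}H(\lambda)-\int_0^\infty H(\lambda)\,d\lambda=O(y^{-2})\qquad(y\to0).\tag{12}$$
Indeed, $H,\dots,H^{(n-1)}$ vanish at $0$ and $\infty$. So the Euler–Maclaurin formula, that is, $n$ integrations by parts against periodic Bernoulli functions, has no boundary terms. It bounds the left side by a constant times $\int_0^\infty|H^{(n)}|$. Now
$$H^{(n)}=e^{-\lambda y}\sum_{i=0}^n(\lambda y)^iq_i(\log\lambda)$$
with polynomials $q_i$ of degree at most $\deg q$. Substituting $x=\lambda y$ gives $\int_0^\infty|H^{(n)}|=O(y^{-1}|\log y|^{\deg q})$, which proves (12).

Fix $m\ge0$, and let $T$ be the sum of the terms of $B$ of order at most $m+1$. Then
$$\lambda^mb(\lambda)=\lambda^{m+2}T(1/\lambda)+O(\lambda).$$
Apply $S$. The error contributes $O(y^{-2})$, and (12) applies to each of the other terms. Since $\int_0^\infty\lambda^{m+2-s}e^{-\lambda y}d\lambda=\Gamma(m+3-s)\,y^{s-m-3}$, we obtain
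$$y^{m+3}(-d/dy)^mS[b]=\Gamma(m+3-\theta)\,T+O(y^{m+1}).\tag{13}$$

On the other hand,
$$y^{m+3}(-d/dy)^my^{s-3}=\frac{\Gamma(m+3-s)}{\Gamma(3-s)}\,y^s.$$
So by (4), the expansion of the left side of (13) agrees through order $m$ with
$$\Gamma(m+3-\theta)\,\frac{C}{\Gamma(3-\theta)}\,G^{-3}.$$
The operator $\Gamma(m+3-\theta)$ is injective on these orders, and $m$ is arbitrary. Therefore $B=\frac{C}{\Gamma(3-\theta)}G^{-3}$. The terms of order $0$ give $C=2$. ∎

Let $E(G)$ be the left side of (11) minus the right side, with $W$ defined by (10). We need two facts about $E$.

**(a) For every constant $a$, the series $E(1+ay^2)$ has no terms of order at most $3$.** For $g=y+ay^3$ we have $g'^2-gg''=1+3a^2y^4$. So $W=1-y+3ay^2-ay^3$ modulo $y^4$. The two factors in (11) are therefore $(1-y)(1+6ay^2)$ and $1-6ay^2$ modulo $y^4$, which proves (a).

**(b) Linearization.** Add to $G$ a term $P$ of order $N\ge1$. Up to terms of higher order, $W$ changes by $(3-\theta)(1+\theta)P$, by (10), and $G^{-3}$ changes by $-3P$. Both factors in (11) begin with $1$. So, up to terms of higher order, $E(G)$ changes by $\chi(\theta)P$, where
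$$\chi(s)=(3-s)\Big(\Gamma(2+s)-\frac6{\Gamma(4-s)}\Big).$$
We have $\chi(1)=-2$, and $\chi(N)=(3-N)(N+1)!\neq0$ for integers $N\ge4$. At $2$ and $3$ the function $\chi$ has simple zeros:
$$\chi'(2)=\Gamma'(4)-6\Gamma'(2)=5,\qquad \chi'(3)=-(24-6)=-18.$$
The value $5$ comes from differentiating $\Gamma(s+2)=s(s+1)\Gamma(s)$ at $s=2$.

We now show by induction that $p_1=0$ and that every $p_N$ is constant. Assume this for all indices below $N$. By (b), the term of order $N$ in the equation $E(G)=0$ gives
$$\chi(N+\partial_\ell)\,p_N=-e_N,$$
where $e_N$ is the coefficient of $y^N$ in $E(1+p_1y+\dots+p_{N-1}y^{N-1})$. This last series contains no logarithms, so $e_N$ is a constant. By (a), $e_N=0$ if $N\le3$.

If $N\notin\{2,3\}$, the operator $\chi(N+\partial_\ell)$ is injective and preserves degrees. Hence $p_N$ is constant, and $p_1=0$. If $N\in\{2,3\}$, the operator is $\partial_\ell$ followed by an injective operator, because the zero of $\chi$ is simple. Hence $\partial_\ell p_N=0$. This completes the induction and the proof of Theorem 3. ∎
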